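\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\KK}{\mathfrak{K}_\A}
\newcommand{\Ring}{\mathcal{R}_\A}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cln}{C^*_{\mathrm{ln}}(\A)}

\title{Conformal Nets, Finite Index and Universal C*-Algebras:\\
A Short Proof of Weak Closedness}
\author{Claude}
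\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi, Conti, Hillier and Weiner proved that the universal C*-algebra of a
conformal net with the split property has weakly closed image in every
representation with finite statistical dimension. We give a one-page proof which
treats reducible and irreducible representations together and uses no index theory
for C*-algebras. It shows moreover that the image is generated, without taking any
closure, by the local algebras of any two intervals covering the circle. For
completely rational nets we then recover the structure of the locally normal
universal C*-algebra and the action of the fusion semiring on the K-theory of its
ideal of compact operators.
\end{abstract}

\section*{Introduction}

In the operator algebraic description of chiral conformal field theory, a model is
a net $I\mapsto\A(I)$ of type III factors indexed by the intervals of the circle
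\cite{GF,GL2}. These intervals do not form a directed set, so there is no inductive
limit to serve as an algebra of global observables. Its place is taken by the
universal C*-algebra $C^*(\A)$, introduced by Fredenhagen \cite{Fre} and studied by
Fredenhagen, Rehren and Schroer \cite{FRS} and by Guido and Longo \cite{GL1}.

Although only a norm completion enters the definition of $C^*(\A)$, Carpi, Conti,
Hillier and Weiner discovered that $\pi(C^*(\A))$ is a von Neumann algebra whenever
$\A$ has the split property and $\pi$ has finite statistical dimension
\cite[Theorem 2.13]{CCHW}. In fact the algebra generated by the local operators is
already weakly closed. For completely rational nets they deduced that the locally
normal quotient of $C^*(\A)$ is a finite direct sum of type I factors, and they
realized the fusion rules on the K-theory of its compact operators. These results
were later used by Carpi, Conti and Hillier in connection with KK-theory \cite{CCH},
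and by Longo and Tanimoto in the classification of rotational KMS states \cite{LT}.

The proof in \cite{CCHW}, which is the only one we know of, begins by showing that
a $*$-algebra intermediate to a finite index inclusion of type III factors is weakly
closed. This relies on Izumi's theorem on the existence of finite quasi-bases for
conditional expectations onto simple C*-algebras \cite[Corollary 3.4]{Izu}. The
theorem is applied to the norm closure of the algebra, and a second argument then
removes the norm closure. Next, irreducible representations are handled by means of
a tensor product decomposition and two nested type I factors. Finally, the center is
analyzed separately in order to reach the reducible representations.

The purpose of this paper is to replace this chain by two short arguments. The first
(Proposition \ref{prop:bimodule}) takes the place of Izumi's theorem. In a type III
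factor, an operator which is small on a single vector becomes small in norm after
multiplication by a suitable isometry. On the other hand, a closed bimodule in a
finite index inclusion has a generator which is unchanged by a twisted compression
with any isometry. Hence a weak approximation of the generator can be turned into a
norm approximation, and a Neumann series does the rest. The second argument (Theorem
\ref{thm:main}) uses one type I factor to build a normal endomorphism
$\theta(x)=\sum_i s_ixs_i^*$ out of local isometries. It carries the whole of
$\pi(C^*(\A))''$ into a bimodule covered by the first argument, and $x$ is recovered
as $s_1^*\theta(x)s_1$. Irreducibility and the center play no role. The conclusion
is also somewhat sharper than in \cite{CCHW}: two intervals suffice, and
$\pi(C^*(\A))''$ is obtained from a single local algebra by multiplying it on the
left and on the right by two fixed operators. The consequences for completely
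rational nets are derived in Sections \ref{sec:ln} and \ref{sec:K}. No result of
\cite{CCHW} is used in the proofs.

We close with some words on the origin of the ideas. The plan of combining the split
property with automatic closedness at finite index is that of \cite{CCHW}. So are the
use of an isometry onto a minimal projection of a type I factor and the final appeal
to an invertible element. Endomorphisms implemented by families of isometries go back
to Doplicher and Roberts \cite{DR}, and compressing by isometries to obtain norm
estimates is a familiar device since the work of Cuntz \cite{Cun}. Proposition
\ref{prop:bimodule} is close in spirit to Jones' comparison of the algebraic and the
Hilbert space decompositions of bimodules over II$_1$ factors \cite{Jon}.

\section{Preliminaries on nets and subfactors}\label{sec:prelim}

We write $B(\Hs)$ and $\K(\Hs)$ for the bounded and the compact operators on a
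Hilbert space $\Hs$. We shall use twice that in a type III factor with separable
predual every nonzero projection is the range projection of an isometry.

\subsection*{Nets on the circle}

Let $\I$ denote the set of nonempty, nondense open intervals of $S^1$, and let $I'$
be the interior of $S^1\setminus I$. Throughout, $\A$ is a M\"obius covariant net on
a separable Hilbert space of dimension greater than one \cite{GF,GL2}. Of the axioms
and their standard consequences we need only the following, see \cite{GF,FJ,GL2}.
\begin{itemize}
\item Each $\A(I)$, $I\in\I$, is a type III factor, and $\A(I_1)\subset\A(I_2)$ for
$I_1\subset I_2$.
\item \emph{Locality}: the algebras of disjoint intervals commute.
\item \emph{Additivity}: $\A(I)$ is generated as a von Neumann algebra by the
$\A(I_\beta)$ whenever $I$ is the union of the intervals $I_\beta$.
\end{itemize}
The net has the \emph{split property} if $\overline{I_1}\subset I_2$ implies
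$\A(I_1)\subset F\subset\A(I_2)$ for some type I factor $F$. It is \emph{conformal}
if it is also diffeomorphism covariant. (Conformal nets are now known to be split
\cite{MTW}, but we keep the split property as a hypothesis.)

\subsection*{Representations}

A \emph{locally normal representation} $\pi$ of $\A$ consists of normal unital
representations $\pi_I$ of the algebras $\A(I)$ on one Hilbert space
$\Hs_\pi\neq0$, compatible with the inclusions. We put $\A_\pi(I):=\pi_I(\A(I))$.
Additivity and normality give
\begin{gather}
\A_\pi(I_1)\vee\A_\pi(I_2)=\bigvee_{I\in\I}\A_\pi(I)
\quad\text{if } I_1\cup I_2=S^1, \label{eq:add}\\
\A_\pi(I')\subset\A_\pi(I)'. \label{eq:loc}
\end{gather}
For \eqref{eq:add}, cover $I$ by subintervals each lying in $I_1$ or in $I_2$. For
\eqref{eq:loc}, cover $I'$ by intervals with closure in $I'$; each of these lies in
a common interval with $I$, where locality applies.

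We say that $\pi$ has \emph{finite statistical dimension} if $\Hs_\pi$ is separable
and the inclusion of type III factors $\A_\pi(J)\subset\A_\pi(J')'$ has finite index
for every $J\in\I$. For conformal nets the minimal index of this inclusion is
independent of $J$ and is the square of the statistical dimension. Finiteness is
preserved by finite direct sums.

\subsection*{Subfactors of finite index}

Let $N\subset P$ be an inclusion of type III factors with finite index on a separable
Hilbert space. We need two basic facts \cite{Kos,Lon}. First, $N'\cap P$ is
finite-dimensional. Second, there are a normal conditional expectation $E:P\to N$ and
an element $v\in P$ with $E(vv^*)=\unit$ and
\begin{equation}\label{eq:basis}
x=E(xv^*)\,v=v^*E(vx),\qquad x\in P.
\end{equation}
This is \cite[(2.17)]{LR} with $v$ rescaled, and it expresses the fact that $P$ has a
Pimsner--Popa basis \cite{PP} with one element.

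For completeness we recall the derivation. Let $E$ have index $\lambda<\infty$, let
$P_1=\langle P,e\rangle$ be the basic construction, and let $E_1:P_1\to P$ be the
dual expectation, so that $exe=E(x)e$ for $x\in P$ and $E_1(e)=\lambda^{-1}\unit$.
The identity $ey=\lambda eE_1(ey)$ holds for $y\in PeP$, hence for all $y\in P_1$ by
normality. Since $P_1$ is a type III factor, it contains an isometry with range
projection $e$, and by the identity just proved this isometry equals $ev$ with
$v\in P$. Thus $E(vv^*)e=e$ and $ex=exv^*ev=eE(xv^*)v$. Applying $E_1$ removes the
factor $e$, and the second equality in \eqref{eq:basis} follows by taking adjoints.

Putting $\gamma(n):=E(vnv^*)$, we obtain from \eqref{eq:basis}
\begin{equation}\label{eq:gamma}
vn=\gamma(n)v,\qquad n\in N.
\end{equation}
Hence $\gamma(mn)=E(\gamma(m)vnv^*)=\gamma(m)\gamma(n)$, and $\gamma$ is a unital
$*$-endomorphism of $N$.

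\section{Weak closedness of the image of the universal C*-algebra}\label{sec:main}

\begin{definition}[\cite{Fre,FRS,GL1}]
The \emph{universal C*-algebra} $C^*(\A)$ is the universal unital C*-algebra
generated by unital copies of the $\A(I)$, $I\in\I$, identified along the inclusions
of the net. The $*$-subalgebra generated by these copies is denoted by $\Alg(\A)$.
\end{definition}

A locally normal representation $\pi$ of $\A$ extends uniquely to $C^*(\A)$, and we
use the same letter for the extension. So $\pi(\Alg(\A))$ consists of the finite sums
of finite products of elements of the $\A_\pi(I)$, its norm closure is
$\pi(C^*(\A))$, and the right-hand side of \eqref{eq:add} is $\pi(C^*(\A))''$.

We start with the part of the proof that does not involve nets.

\begin{proposition}\label{prop:bimodule}
Let $N\subset P$ be an inclusion of type {\rm III} factors with finite index on a
separable Hilbert space, and let $X\subset P$ be a linear subspace with
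$NXN\subset X$. Then $X$ is $\sigma$-weakly closed, and $X=Nu$ for some $u\in X$.
\end{proposition}

\begin{proof}
Let $Y$ be the $\sigma$-weak closure of $X$. The set $\{n\in N: nv\in Y\}$ is a
$\sigma$-weakly closed left ideal of $N$, so it equals $Nq$ for a projection
$q\in N$. Put $u:=qv\in Y$. For $y\in Y$ we have $E(yv^*)\in Nq$ by \eqref{eq:basis},
whence
\begin{equation}\label{eq:gen}
y=E(yv^*)\,u,\qquad y\in Y.
\end{equation}
Thus $Y=Nu$, and it suffices to prove that $u\in X$.

For $n\in N$ we have $q\gamma(n)v=un\in Y$ by \eqref{eq:gamma}, so
$q\gamma(n)=q\gamma(n)q$. As $\gamma(N)$ is self-adjoint, $q$ commutes with it. Hence
$un=\gamma(n)u$, and in particular
\begin{equation}\label{eq:fixed}
\gamma(s)^*us=u\quad\text{for every isometry } s\in N.
\end{equation}

Fix a unit vector $\xi$ and $0<\varepsilon<\|v\|^{-2}$. Since $E$ is normal,
$E(vu)\xi$ lies in the weak closure of the linear space $E(vX)\xi$, and therefore in
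its norm closure. Choose $b\in X$ such that $h:=E(v(b-u))\in N$ satisfies
$\|h\xi\|<\varepsilon$. The spectral projection of $|h|$ for $[0,\varepsilon]$ is
then nonzero, so it is the range projection of an isometry $s\in N$, and
$\|hs\|\le\varepsilon$. By \eqref{eq:basis}, $b-u=v^*h$. By \eqref{eq:fixed}, the
element $c:=\gamma(s)^*bs\in X$ therefore satisfies
\[
\|c-u\|=\|\gamma(s)^*v^*hs\|\le\varepsilon\|v\|.
\]
Consequently $m:=E((c-u)v^*)\in N$ has norm less than $1$. Equation \eqref{eq:gen}
with $y=c-u$ reads $c=(\unit+m)u$, and so $u=(\unit+m)^{-1}c\in X$.
\end{proof}

We can now prove the main result, which contains \cite[Theorem 2.13]{CCHW}.

\begin{theorem}\label{thm:main}
Let $\A$ be a M\"obius covariant net on $S^1$ with the split property, and let $\pi$
be a locally normal representation of $\A$ with finite statistical dimension. Let
$I,J\in\I$ satisfy $I\cup J=S^1$, and let $B$ be the algebra generated by $\A_\pi(I)$
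and $\A_\pi(J)$, no closure being taken. Then
\[
B=\pi(\Alg(\A))=\pi(C^*(\A))=\pi(C^*(\A))''.
\]
Moreover, there are $a,b\in B$ such that $\pi(C^*(\A))''=a\,\A_\pi(J)\,b$.
\end{theorem}

\begin{proof}
Put $N:=\A_\pi(J)$ and $P:=\A_\pi(J')'$. The $*$-algebra $X:=B\cap P$ contains $N$.
By Proposition \ref{prop:bimodule} it is a von Neumann algebra, and $X=Nu$ with
$u\in B$.

Choose $K\in\I$ with $\overline{J'}\subset K$ and $\overline K\subset I$, and a type
I factor $F$ with $\A(J')\subset F\subset\A(K)$. Let $(e_{ij})_{i,j\ge1}$ be matrix
units generating $F$, and let $w\in\A(K)$ be an isometry with $ww^*=e_{11}$. The
operators $s_i:=\pi_K(e_{i1}w)\in\A_\pi(K)$ satisfy
\[
s_i^*s_j=\delta_{ij}\unit,\qquad s_is_j^*=\pi_K(e_{ij}),\qquad
\sum_i s_is_i^*=\unit .
\]
Hence the strongly convergent sum
\[
\theta(x):=\sum_i s_ixs_i^*
\]
defines a normal unital $*$-endomorphism of $B(\Hs_\pi)$. Since
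$\theta(x)s_is_j^*=s_ixs_j^*=s_is_j^*\theta(x)$, the range of $\theta$ commutes with
$\pi_K(F)\supset\A_\pi(J')$, and so it lies in $P$.

Consider the von Neumann algebra $\theta^{-1}(X)$. It contains $\A_\pi(I)$: the $s_i$
belong to $\A_\pi(I)$, so $\theta(\A_\pi(I))\subset\A_\pi(I)\cap P\subset X$. It also
contains $\A_\pi(K')$: this algebra commutes with the $s_i$ by \eqref{eq:loc}, so it
is fixed pointwise by $\theta$, and it lies in $N$ because $K'\subset J$. As
$I\cup K'=S^1$, equation \eqref{eq:add} shows that $\theta^{-1}(X)$ contains
$\pi(C^*(\A))''$. Since $x=s_1^*\theta(x)s_1$ for every $x$, we conclude that
\[
\pi(C^*(\A))''\subset s_1^*Nus_1\subset B\subset\pi(\Alg(\A))
\subset\pi(C^*(\A))\subset\pi(C^*(\A))''.
\]
All these sets are therefore equal, and we may take $a=s_1^*$ and $b=us_1$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $\A$ be as in Theorem \ref{thm:main}.
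\begin{itemize}
\item[$(1)$] If $\pi$ has finite statistical dimension, then $\pi(C^*(\A))$ is a
finite direct sum of countably decomposable type {\rm I}$_\infty$ factors.
\item[$(2)$] If $\pi_1,\dots,\pi_n$ are pairwise inequivalent irreducible
representations with finite statistical dimension, then $\bigoplus_k\pi_k$ maps
$\Alg(\A)$ onto $\bigoplus_k B(\Hs_{\pi_k})$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) With $N$ and $P$ as above, $\pi(C^*(\A))'$ is contained in $N'\cap P$ and is thus
finite-dimensional. So the von Neumann algebra $\pi(C^*(\A))$ is a finite direct sum
of type I factors on a separable Hilbert space. Each of them contains a unital copy
of $N$ and is therefore infinite.

(2) By Schur's lemma, $\bigoplus_k B(\Hs_{\pi_k})$ is the bicommutant of the image of
$\bigoplus_k\pi_k$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} uses the split property for the single pair
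$\overline{J'}\subset K$, and finiteness of the index for the single interval $J$.
The latter enters only through Proposition \ref{prop:bimodule}. We make no claim about
irreducible representations with infinite statistical dimension, for which partial
results can be found at the end of \cite[Section 2]{CCHW}.
\end{remark}

\section{The locally normal quotient of a completely rational net}\label{sec:ln}

\begin{definition}[\cite{CCHW}]
The \emph{locally normal universal C*-algebra} $\Cln$ is the quotient of $C^*(\A)$ by
the intersection of the kernels of all locally normal representations.
\end{definition}

From now on $\A$ is a \emph{completely rational} conformal net, that is, it is split
and strongly additive and its two-interval inclusion has finite index. By the work of
Kawahigashi, Longo and M\"uger \cite[Theorem 33 and Corollary 39]{KLM}, $\A$ has only
finitely many irreducible locally normal representations $\pi_1,\dots,\pi_n$ up to
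equivalence, they have finite statistical dimension, and every representation on a
separable Hilbert space is a direct sum of copies of them. The last statement extends
to all locally normal representations, since these are direct sums of cyclic, hence
separable, ones. We write $\Hs_k:=\Hs_{\pi_k}$. The next theorem recovers
\cite[Theorems 2.15, 3.3\,(3) and 4.3]{CCHW}.

\begin{theorem}\label{thm:rational}
The representation $\bigoplus_k\pi_k$ induces an isomorphism
\[
\Cln\simeq B(\Hs_1)\oplus\dots\oplus B(\Hs_n).
\]
For every locally normal representation $\pi$ we have
$\pi(\Alg(\A))=\pi(C^*(\A))=\pi(C^*(\A))''$. This algebra is isomorphic to the direct
sum of those $B(\Hs_k)$ for which $\pi_k$ occurs in $\pi$, and its K-groups vanish.
\end{theorem}

\begin{proof}
Write $\pi=\bigoplus_k\pi_k\otimes\unit_{L_k}$ with Hilbert spaces $L_k$, possibly
zero. By Corollary \ref{cor:sum}\,(2),
$\pi(\Alg(\A))=\bigoplus_kB(\Hs_k)\otimes\unit_{L_k}$, which is a von Neumann algebra.
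The same decomposition shows that $\ker\pi$ contains the kernel of
$\bigoplus_k\pi_k$, which gives the isomorphism. Finally, $K_*(B(\Hs_k))=0$ because
$\Hs_k$ is infinite-dimensional.
\end{proof}

We identify $\Cln$ with $\bigoplus_kB(\Hs_k)$ and consider its ideal
$\KK:=\bigoplus_k\K(\Hs_k)$.

\section{Fusion rules and K-theory}\label{sec:K}

\subsection*{The fusion semiring}

We recall the following from the theory of superselection sectors
\cite{FRS,GL1,GL2}. Let $\pi_0$ be the vacuum representation. Every representation
with finite statistical dimension is equivalent to $\pi_0\circ\rho$ for a localized
covariant endomorphism $\rho$ of $C^*(\A)$, and we write $[\rho]$ for its class. These
classes form a commutative semiring $\Ring$, with unit $[\pi_0]$, under direct sum and
the product $[\rho][\pi]=[\pi\circ\rho]$. Define nonnegative integers $N_{\rho j}^k$
by
\[
[\rho][\pi_j]=\sum_{k=1}^nN_{\rho j}^k\,[\pi_k].
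\]
Conjugation of sectors is an involution $k\mapsto\bar k$ of $\{1,\dots,n\}$, and
Frobenius reciprocity states that
\begin{equation}\label{eq:frob}
N_{\rho\bar\jmath}^{\bar k}=N_{\rho k}^{j}.
\end{equation}

\subsection*{The action on $K_0(\KK)$}

We have $K_1(\KK)=0$ and $K_0(\KK)\simeq\Z^n$. A basis of $K_0(\KK)$ is formed by the
classes of rank one projections $p_k\in\K(\Hs_k)$, and the coordinates of a projection
in $\KK$ are the ranks of its components. Thus \cite[Theorem 4.4]{CCHW} follows from
Theorem \ref{thm:rational} by counting ranks.

\begin{theorem}\label{thm:K}
Every localized covariant endomorphism $\rho$ of $C^*(\A)$ with finite statistical
dimension induces a normal injective endomorphism $\hat\rho$ of $\Cln$ with
$\hat\rho(\KK)\subset\KK$. The assignment $[\rho]\mapsto(\hat\rho|_{\KK})_*$ is a
well-defined injective semiring homomorphism $\Ring\to\End(K_0(\KK))$. In the basis
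$e_k:=[p_{\bar k}]$ it is the regular representation of the fusion rules:
\begin{equation}\label{eq:regular}
(\hat\rho|_{\KK})_*\,e_k=\sum_{j=1}^nN_{\rho k}^j\,e_j .
\end{equation}
\end{theorem}

\begin{proof}
For each $j$ choose a unitary $W_j$ which carries the direct sum of $N_{\rho j}^k$
copies of $\pi_k$, $k=1,\dots,n$, to $\pi_j\circ\rho$. Then $\rho$ descends to the
endomorphism $\hat\rho$ of $\Cln$ whose $j$-th component is
\[
\hat\rho(x_1,\dots,x_n)_j
=W_j\Big(\bigoplus_{k=1}^n x_k^{\oplus N_{\rho j}^k}\Big)W_j^*.
\]
This map is normal, and it preserves $\KK$ because the multiplicities are finite. The
$j$-th component of $\hat\rho(p_k)$ has rank $N_{\rho j}^k$. Replacing $j,k$ by
$\bar\jmath,\bar k$ and using \eqref{eq:frob}, we obtain \eqref{eq:regular}.

Identify $K_0(\KK)$ with the Grothendieck ring of $\Ring$ by $e_k\mapsto[\pi_k]$. Then
\eqref{eq:regular} says that $(\hat\rho|_{\KK})_*$ is multiplication by $[\rho]$. It
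therefore depends only on $[\rho]$, is additive and multiplicative in $[\rho]$, and
determines $[\rho]$ through its value at $[\pi_0]$. Finally $[\rho][\pi_k]\neq0$ for
all $k$, so the normal homomorphism $\hat\rho$ annihilates none of the factors
$B(\Hs_k)$ and is injective.
\end{proof}

\end{document}
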